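\documentclass[reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cpl}{\mathsf{Cpl}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\preceq_{\textnormal{c}}}

\begin{document}

\title[The variational characterization of Bass measures]{A short proof of the
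variational characterization of Bass measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The martingale Benamou--Brenier problem asks how large the covariance between
Brownian motion and a martingale with given initial and terminal laws can be.
Backhoff-Veraguas, Schachermayer and Tschiderer showed that the answer is the
infimum of the \emph{Bass functional}, and that the minimizers of this
functional are exactly the Bass measures with finite second moment.

We give a short proof of both statements, in every dimension and with no
additional assumption. We write the problem as a linear program for three random
vectors. A separation argument in $\R^{n}$ then gives its value, and the equality
case of a single inequality identifies the minimizers. The only substantial tools
are Brenier's theorem and the martingale representation theorem. In particular,
the convex duality theory on which the earlier proofs rest is not needed.

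\bigskip

\noindent\emph{Keywords:} Martingale optimal transport, Bass martingale, Bass
functional, Brenier's theorem, minimax.

\smallskip

\noindent\emph{Mathematics Subject Classification (2020):} Primary 60G42, 60G44;
Secondary 49Q22.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The martingale Benamou--Brenier problem}

Write $\PP_{2}(\Rd)$ for the set of Borel probability measures on $\Rd$ with
finite second moment. Fix $\mu, \nu \in \PP_{2}(\Rd)$ with $\mu \lc \nu$, that is,
no convex function has a larger integral under $\mu$ than under $\nu$. The
martingale Benamou--Brenier problem of \cite{BBHK20}, in its covariance form, is
\begin{equation} \label{eq:P}
P(\mu,\nu) \coloneqq
\sup_{\substack{M_{0} \sim \mu, \, M_{1} \sim \nu, \\
M_{t} = M_{0} + \int_{0}^{t} \sigma_{s} \, dB_{s}}}
\E\Big[ \int_{0}^{1} \tr(\sigma_{t}) \, dt \Big].
\end{equation}
The supremum runs over all filtered probability spaces with a $d$-dimensional
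Brownian motion $B$, and over all martingales $M$ of the indicated form with
$\sigma$ progressively measurable. We call such $M$ \emph{admissible}. Since
$\nu \in \PP_{2}(\Rd)$, an admissible martingale is bounded in $L^{2}$, so that
$\sigma$ is square-integrable.

\subsection{Bass martingales}

The natural candidates for an optimizer of \eqref{eq:P} go back to Bass
\cite{Ba83}. We use the formulation of \cite{BBHK20, BBST23}.

\begin{definition} \label{def:bass}
Let $B$ be a Brownian motion on $\Rd$ with initial law $\hat{\alpha}$, and let
$\hat{v} \colon \Rd \to \R$ be a convex function with
$\nabla \hat{v}(B_{1}) \in L^{2}$. The process
\[
\hat{M}_{t} \coloneqq \E[\nabla \hat{v}(B_{1}) \mid B_{t}],
\qquad 0 \leqslant t \leqslant 1,
\]
is a \emph{Bass martingale} from $\Law(\hat{M}_{0})$ to $\Law(\hat{M}_{1})$, and
$\hat{\alpha}$ is its \emph{Bass measure}.
\end{definition}

Let $\gamma$ be the standard normal law on $\Rd$ and set
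$(\nabla \hat{v} \ast \gamma)(z) \coloneqq \int \nabla \hat{v}(z+g) \, \gamma(dg)$.
By Fubini's theorem this is well defined for $\hat{\alpha}$-a.e.\ $z$. As
$B_{1} - B_{0} \sim \gamma$ is independent of $B_{0}$, the endpoints of a Bass
martingale are
\begin{equation} \label{eq:endpoints}
\hat{M}_{0} = (\nabla \hat{v} \ast \gamma)(B_{0})
\qquad \textnormal{and} \qquad
\hat{M}_{1} = \nabla \hat{v}(B_{1}).
\end{equation}

\subsection{Main result}

For probability measures $p_{1}, p_{2}$, let $\Cpl(p_{1},p_{2})$ be the set of
their couplings. The \emph{maximal covariance} of
$p_{1}, p_{2} \in \PP_{2}(\Rd)$ is the real number
\[
\MCov(p_{1},p_{2}) \coloneqq
\sup_{q \in \Cpl(p_{1},p_{2})} \int \langle x, y \rangle \, q(dx,dy).
\]

\begin{definition}[\cite{BST23}]
The \emph{Bass functional} of the pair $(\mu,\nu)$ is
\[
\V(\alpha) \coloneqq \MCov(\alpha \ast \gamma, \nu) - \MCov(\alpha,\mu),
\qquad \alpha \in \PP_{2}(\Rd).
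\]
\end{definition}

Our purpose is to give a simple proof of the following result of
Backhoff-Veraguas, Schachermayer and Tschiderer \cite[Theorem 1.5]{BST23}.

\begin{theorem} \label{thm:main}
For all $\mu, \nu \in \PP_{2}(\Rd)$ with $\mu \lc \nu$ we have
\begin{equation} \label{eq:main}
P(\mu,\nu) = \inf_{\alpha \in \PP_{2}(\Rd)} \V(\alpha).
\end{equation}
Moreover, a measure $\hat{\alpha} \in \PP_{2}(\Rd)$ minimizes $\V$ exactly when it
is the Bass measure of a Bass martingale from $\mu$ to $\nu$.
\end{theorem}

The idea is as follows. In Section \ref{sec:prelim} we show that \eqref{eq:P}
amounts to maximizing $\E\langle \Gamma, Y \rangle$, where
$(X,\Gamma) \sim \mu \otimes \gamma$, $Y \sim \nu$ and $\E[Y \mid X] = X$. Attach
a multiplier $Z = h(X)$ to the last constraint and regroup the terms:
\begin{equation} \label{eq:regroup}
\langle \Gamma, Y \rangle + \langle Z, Y - X \rangle
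= \langle Z + \Gamma, Y \rangle - \langle Z, X \rangle.
\end{equation}
The two products on the right correspond to the two terms of $\V(\Law(Z))$. In
Section \ref{sec:proof} we read off the whole theorem from \eqref{eq:regroup}.

\subsection{Related literature}

Problem \eqref{eq:P} was studied probabilistically in \cite{BBHK20} and by PDE
methods in \cite{HT19}. It is reformulated as a weak transport problem in
\cite[Theorem 2.2]{BBHK20}. Starting from there, \cite{BBST23} establishes the
duality
\begin{equation} \label{eq:D}
P(\mu,\nu) = \inf_{\psi \in L^{1}(\nu) \textnormal{ convex}}
\Big( \int \psi \, d\nu - \int (\psi^{\ast} \ast \gamma)^{\ast} \, d\mu \Big),
\end{equation}
where $\psi^{\ast}$ is the convex conjugate, as well as the existence of Bass
martingales between irreducible marginals. For $d \geqslant 2$, a Bass martingale
whose Bass measure is not in $\PP_{2}(\Rd)$ can fail to be optimal \cite{BHP26}.

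\smallskip

The original proof of Theorem \ref{thm:main} uses both of these results of
\cite{BBST23}. It reaches general marginals by Gaussian smoothing and a
semicontinuity theorem for weak transport, and it treats minimizers by computing
a first variation of $\V$. The shortest proof of \eqref{eq:main} known to us is
due to Backhoff, Beiglb\"ock, Bifronte and Ley \cite[Lemma 2.3]{BBBL26}. By
Kantorovich duality and an exchange of infima they turn $\inf \V$ into the
right-hand side of \eqref{eq:D}, and then quote \eqref{eq:D}. That lemma does not
address minimizers. Hasenbichler, Pammer and Thonhauser \cite[Section 2]{HPT26}
place the problem in a general calculus of weak transport costs.

The proof below bypasses \eqref{eq:D} and covers both halves of the theorem. It
involves no weak transport theory, convex conjugates, irreducibility,
approximation of the marginals, or differentiation of $\V$.

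\smallskip

Several ingredients have precedents. Dualizing the martingale constraint by a
minimax theorem with bounded continuous multipliers is the method of Beiglb\"ock,
Henry-Labord\`ere and Penkner \cite{BHLP13}. Linear programs in three variables
with a conditional mean constraint occur in vector quantile regression
\cite{CCG16}; see \cite{CMS25} for general moment constraints. The maximum over
$\pi$ of our Lagrangian $L(\pi,h)$ is the lifted Bass functional of
Backhoff-Veraguas, Pammer and Schachermayer \cite{BPS24}, who take Theorem
\ref{thm:main} as their starting point. For the entropic analogue of
\eqref{eq:P}, the gluing used in Lemma \ref{lem:weak} and the role of the law of
the multiplier appear in \cite[Section 2]{BBBL26}. The calculations in Lemmas
\ref{lem:weak} and \ref{lem:bass_min} are close to those in the two proofs of
\cite[Lemma 3.2]{BST23}. What we add is the observation that the linear form of
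\eqref{eq:P} leads directly to $\V$, and that its optimizer turns every minimizer
of $\V$ into a Bass martingale.

{\small \tableofcontents}

\section{Preliminaries} \label{sec:prelim}

\noindent We list the textbook facts that will be used, and then put
\eqref{eq:P} in linear form. The image of a measure $\rho$ under a map $T$ is
written $T(\rho)$.

\subsection{Classical tools}

The following four facts are all that the proof of Theorem \ref{thm:main} imports.

\begin{enumerate}[label=(\Alph*), leftmargin=2.2em, itemsep=0.4em]
\item \label{f:brenier}
\emph{Brenier's theorem} \cite[Theorem 2.12]{Vi03}. Let
$\rho, \nu \in \PP_{2}(\Rd)$, where $\rho$ has a strictly positive density. There
is a convex $v \colon \Rd \to \R$ with $\nabla v(\rho) = \nu$. For any such $v$
and any random vectors $S \sim \rho$ and $Y \sim \nu$,
\[
\E\langle S, Y \rangle = \MCov(\rho,\nu)
\quad \Longleftrightarrow \quad
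Y = \nabla v(S) \ \textnormal{ a.s.}
\]
(The potential is finite everywhere because its domain is convex and has full
Lebesgue measure.) We apply this with $\rho = \alpha \ast \gamma$.

\item \label{f:compact}
\emph{Compactness of couplings} \cite[Chapters 4 and 6]{Vi09}. If
$p_{1} \in \PP_{2}(\R^{k})$ and $p_{2} \in \PP_{2}(\R^{l})$, then
$\Cpl(p_{1},p_{2})$ is convex and weakly compact. On this set
$q \mapsto \int f \, dq$ is continuous for every continuous $f$ of at most
quadratic growth. In particular, the supremum defining $\MCov$ is attained.

\item \label{f:transfer}
\emph{Transfer} \cite[Theorem 6.10]{Ka02}. Let $q$ be a probability measure on
$\R^{k} \times \R^{l}$ whose first marginal is the law of $S$, and let $U$ be
uniform on $[0,1]$ and independent of $S$. Then $(S, f(S,U)) \sim q$ for some
Borel map $f$.

\item \label{f:rep}
\emph{Martingale representation} \cite[Section III.4d]{JS03}. Let $B$ be a
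standard Brownian motion independent of a random vector $X$, and let
$(\mathcal{F}_{t})$ be the augmented filtration generated by $X$ and $B$. Every
$Y \in L^{2}(\mathcal{F}_{1};\Rd)$ has the form
$Y = \E[Y \mid X] + \int_{0}^{1} \sigma_{t} \, dB_{t}$, with $\sigma$
progressively measurable and square-integrable.
\end{enumerate}

We also need the affine case of the minimax theorem \cite{Fa53}, whose standard
proof is short enough to recall.

\begin{lemma} \label{lem:minimax}
Let $K$ be a compact convex subset of a topological vector space, $H$ a vector
space, and $m \in \R$. Let $L \colon K \times H \to \R$ be affine in each variable
and continuous in the first. If for every $h \in H$ there is $\pi \in K$ with
$L(\pi,h) \geqslant m$, then there is $\hat{\pi} \in K$ with
$L(\hat{\pi},h) \geqslant m$ for all $h \in H$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, finitely many of the closed sets
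$\{ L(\, \cdot \,,h) \geqslant m \}$, say those for $h_{1}, \ldots, h_{n}$, have
empty intersection. So the compact convex set
$\{ (L(\pi,h_{i}) - m)_{i \leqslant n} \colon \pi \in K \}$ misses
$[0,\infty)^{n}$. Strict separation in $\R^{n}$ gives weights
$\lambda_{i} \geqslant 0$ with sum $1$ such that
$\sum_{i} \lambda_{i} L(\pi,h_{i}) < m$ for all $\pi \in K$. The hypothesis then
fails for $h = \sum_{i} \lambda_{i} h_{i}$.
\end{proof}

\subsection{A static linear problem}

\begin{definition}
Random vectors $(X,\Gamma,Y)$ on some probability space form a \emph{martingale
triple} if
\[
(X,\Gamma) \sim \mu \otimes \gamma, \qquad Y \sim \nu, \qquad \E[Y \mid X] = X.
\]
\end{definition}

The next lemma is a linear version of \cite[Theorem 2.2]{BBHK20}. We do not ask
$Y$ to be a function of $(X,\Gamma)$, because the Brownian bridge can supply any
further randomness.

\begin{lemma} \label{lem:static}
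The value $P(\mu,\nu)$ is the supremum of $\E\langle \Gamma, Y \rangle$ over all
martingale triples.
\end{lemma}

\begin{proof}
If $M$ is admissible, then $(M_{0}, B_{1} - B_{0}, M_{1})$ is a martingale triple,
and It\^o's isometry gives
\begin{equation} \label{eq:ito}
\E\Big[ \int_{0}^{1} \tr(\sigma_{t}) \, dt \Big]
= \E\langle B_{1} - B_{0}, M_{1} - M_{0} \rangle
= \E\langle B_{1} - B_{0}, M_{1} \rangle.
\end{equation}
It remains to see that the law $\pi$ of any martingale triple arises in this way.
Take $X \sim \mu$ and an independent standard Brownian motion $B$. The vector
$2B_{1/2} - B_{1}$ has law $\gamma$ and is independent of $(X,B_{1})$. Applying
the normal distribution function to its first coordinate, we get a uniform
variable $U$ independent of $(X,B_{1})$. By \ref{f:transfer} there is
$Y = f(X,B_{1},U)$ with $(X,B_{1},Y) \sim \pi$. In particular $\E[Y \mid X] = X$,
so \ref{f:rep} yields $Y = X + \int_{0}^{1} \sigma_{t} \, dB_{t}$. Thus
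$M_{t} \coloneqq X + \int_{0}^{t} \sigma_{s} \, dB_{s}$ is admissible and
$(M_{0}, B_{1} - B_{0}, M_{1}) \sim \pi$.
\end{proof}

\section{Bass measures as minimizers of the Bass functional} \label{sec:proof}

\noindent We prove Theorem \ref{thm:main} in four steps, writing
$m \coloneqq \inf_{\alpha \in \PP_{2}(\Rd)} \V(\alpha)$. The first step is weak
duality, with an exact expression for the gap.

\begin{lemma} \label{lem:weak}
Let $(X,\Gamma,Y)$ be a martingale triple and $\alpha \in \PP_{2}(\Rd)$. On an
extension of the probability space there is $Z \sim \alpha$ such that $(X,Z)$ is
independent of $\Gamma$, $\E[Y \mid X,Z] = X$, and
\begin{equation} \label{eq:gap}
\V(\alpha) - \E\langle \Gamma, Y \rangle
= \MCov(\alpha \ast \gamma, \nu) - \E\langle Z + \Gamma, Y \rangle
\geqslant 0.
\end{equation}
Consequently $P(\mu,\nu) \leqslant m$.
\end{lemma}

\begin{proof}
Adjoin a uniform variable $U$ independent of $(X,\Gamma,Y)$. By \ref{f:compact}
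and \ref{f:transfer} there is $Z = f(X,U)$ with law $\alpha$ and
$\E\langle Z, X \rangle = \MCov(\alpha,\mu)$. The pair $(X,U)$ is independent of
$\Gamma$ and satisfies $\E[Y \mid X,U] = X$, and both properties pass to $(X,Z)$.
Hence
\[
\E\langle Z, Y \rangle = \E\langle Z, X \rangle = \MCov(\alpha,\mu),
\]
which is the equality in \eqref{eq:gap}. The inequality holds because
$Z + \Gamma \sim \alpha \ast \gamma$ and $Y \sim \nu$. The last assertion follows
from Lemma \ref{lem:static}.
\end{proof}

\begin{lemma} \label{lem:bass_min}
If $\hat{\alpha} \in \PP_{2}(\Rd)$ is the Bass measure of a Bass martingale from
$\mu$ to $\nu$, then $\hat{\alpha}$ minimizes $\V$.
\end{lemma}

\begin{proof}
We use the notation of Definition \ref{def:bass}. Since
$\hat{M}_{0} = \E[\hat{M}_{1} \mid B_{0}]$ is a function of $B_{0}$, the vectors
$(\hat{M}_{0}, B_{1} - B_{0}, \hat{M}_{1})$ form a martingale triple, and
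\[
\MCov(\hat{\alpha},\mu) \geqslant \E\langle B_{0}, \hat{M}_{0} \rangle
= \E\langle B_{0}, \hat{M}_{1} \rangle.
\]
Since $\hat{M}_{1} = \nabla \hat{v}(B_{1})$, we have
$\MCov(\hat{\alpha} \ast \gamma,\nu) = \E\langle B_{1}, \hat{M}_{1} \rangle$ by
\ref{f:brenier}. Subtracting, and using Lemmas \ref{lem:static} and
\ref{lem:weak}, we obtain
\[
\V(\hat{\alpha}) \leqslant \E\langle B_{1} - B_{0}, \hat{M}_{1} \rangle
\leqslant P(\mu,\nu) \leqslant m. \qedhere
\]
\end{proof}

The third step closes the gap and produces an optimal triple at the same time.

\begin{lemma} \label{lem:strong}
If $m > -\infty$, there is a martingale triple with
$\E\langle \Gamma, Y \rangle \geqslant m$.
\end{lemma}

\begin{proof}
For $\pi \in K \coloneqq \Cpl(\mu \otimes \gamma, \nu)$ and
$h \in H \coloneqq C_{b}(\Rd;\Rd)$ put
\[
L(\pi,h) \coloneqq
\int \big( \langle g, y \rangle + \langle h(x), y - x \rangle \big) \,
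\pi(dx,dg,dy).
\]
This is affine in each variable. By \ref{f:compact}, the set $K$ is compact and
convex, and $L$ is continuous in $\pi$.

Given $h \in H$, take $(X,\Gamma) \sim \mu \otimes \gamma$, and set
$Z \coloneqq h(X)$ and $\alpha \coloneqq \Law(Z) \in \PP_{2}(\Rd)$. By
\ref{f:brenier} there is $Y = \nabla v(Z + \Gamma)$ with law $\nu$ and
$\E\langle Z + \Gamma, Y \rangle = \MCov(\alpha \ast \gamma,\nu)$. The law $\pi$
of $(X,\Gamma,Y)$ lies in $K$, and by \eqref{eq:regroup}
\[
L(\pi,h) = \MCov(\alpha \ast \gamma,\nu) - \E\langle Z, X \rangle
\geqslant \V(\alpha) \geqslant m.
\]

Lemma \ref{lem:minimax} therefore provides $\hat{\pi} \in K$ such that, if now
$(X,\Gamma,Y) \sim \hat{\pi}$,
\[
\E\langle \Gamma, Y \rangle + \E\langle h(X), Y - X \rangle \geqslant m
\qquad \textnormal{for all } h \in H.
\]
The second term is linear in $h$ and bounded below, so it vanishes for every
bounded continuous $h$. This says that $\E[Y \mid X] = X$, and what remains is
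$\E\langle \Gamma, Y \rangle \geqslant m$.
\end{proof}

The last step is the equality case of \eqref{eq:gap}.

\begin{lemma} \label{lem:min_bass}
If $\hat{\alpha} \in \PP_{2}(\Rd)$ minimizes $\V$, then $\hat{\alpha}$ is the Bass
measure of a Bass martingale from $\mu$ to $\nu$.
\end{lemma}

\begin{proof}
Here $m = \V(\hat{\alpha})$ is finite. Apply Lemma \ref{lem:weak} to
$\hat{\alpha}$ and the triple of Lemma \ref{lem:strong}. The left-hand side of
\eqref{eq:gap} is at most $0$, so
$\E\langle Z + \Gamma, Y \rangle = \MCov(\hat{\alpha} \ast \gamma,\nu)$. By
\ref{f:brenier} there is a convex $\hat{v} \colon \Rd \to \R$ with
\[
Y = \nabla \hat{v}(Z + \Gamma).
\]
As $\Gamma$ is independent of $(X,Z)$, it follows that
\[
X = \E[Y \mid X,Z] = (\nabla \hat{v} \ast \gamma)(Z).
\]
Let $B$ be a Brownian motion with $B_{0} \sim \hat{\alpha}$. Then $(B_{0},B_{1})$
has the law of $(Z, Z + \Gamma)$, so $\nabla \hat{v}(B_{1}) \sim \nu$ is
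square-integrable and $(\nabla \hat{v} \ast \gamma)(B_{0}) \sim \mu$. By
\eqref{eq:endpoints}, the Bass martingale built from $B$ and $\hat{v}$ runs from
$\mu$ to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:weak} gives $P(\mu,\nu) \leqslant m$. The reverse inequality is
trivial if $m = -\infty$, and otherwise follows from Lemmas \ref{lem:static} and
\ref{lem:strong}. Lemmas \ref{lem:bass_min} and \ref{lem:min_bass} characterize
the minimizers.
\end{proof}

We close with two by-products of the argument.

\begin{remark}
The assumption $\mu \lc \nu$ was never used: with $\sup \varnothing = -\infty$,
Theorem \ref{thm:main} holds for all $\mu, \nu \in \PP_{2}(\Rd)$. Convex order
serves only to make the common value finite. Indeed, Strassen's theorem
\cite{St65} then provides $X \sim \mu$ and $Y \sim \nu$ with $\E[Y \mid X] = X$,
and adjoining an independent $\Gamma$ shows that $m \geqslant 0$. In this case
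Lemma \ref{lem:strong} and the proof of Lemma \ref{lem:static} also recover the
existence of an optimizer of \eqref{eq:P}, first proved in \cite{BBHK20}.
\end{remark}

\begin{remark}
Weak duality alone yields the infinitesimal statement \cite[Theorem 1.6]{BST23}.
Let $M$ be admissible, let $\mu_{t} \coloneqq \Law(M_{t})$, and let
$\gamma^{\varepsilon}$ be the centered normal law with covariance
$\varepsilon I_{d}$. The proofs of \eqref{eq:ito} and \eqref{eq:gap} apply
unchanged to $(M_{t}, B_{t+\varepsilon} - B_{t}, M_{t+\varepsilon})$ and give
\[
\int_{t}^{t+\varepsilon} \E[\tr(\sigma_{s})] \, ds \leqslant
\MCov(\alpha \ast \gamma^{\varepsilon}, \mu_{t+\varepsilon})
- \MCov(\alpha,\mu_{t}),
\qquad \alpha \in \PP_{2}(\Rd).
\]
Hence, at every Lebesgue point $t < 1$ of $s \mapsto \E[\tr(\sigma_{s})]$ and for
all $\alpha \in \PP_{2}(\Rd)$,
\[
\E[\tr(\sigma_{t})] \leqslant \liminf_{\varepsilon \downarrow 0}
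\tfrac{1}{\varepsilon}
\Big( \MCov(\alpha \ast \gamma^{\varepsilon}, \mu_{t+\varepsilon})
- \MCov(\alpha,\mu_{t}) \Big).
\]
\end{remark}

\end{document}
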